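\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\OQq}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\kv}{\mathbf{k}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\Fv}{\mathbf{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\kdots}{,\ldots ,}

\title[Linear bounds for unit equations]
{Linear bounds for unit equations over finitely generated domains}
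\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A=\Zz[z_1\kdots z_r]$ be a domain of characteristic $0$ whose quotient
field has transcendence degree $q$. Suppose that $A$ and three non-zero
elements $a,b,c$ of $A$ are given by polynomials of degree at most $d$ and
logarithmic height at most $h$. Evertse and Gy\H{o}ry proved that the solutions
$\ve,\eta\in A^*$ of $a\ve+b\eta=c$ are represented by polynomials of size at
most $\exp\big((2d)^{\exp O(r)}h\big)$. We replace this bound by
$(2d)^{O(3^qr)}h+C(r,d)$, with $C(r,d)$ computable. For every fixed $q$, the
first term is best possible up to the constant in the exponent. Our proof uses
the recent effective form of Vojta's inequality, but only for the solutions
with $a\ve/c$ algebraic. Without that inequality we obtain the bound
$(2d)^{O(3^qr)}h$ for all other solutions, and $\exp\big((2d)^{O(r)}h\big)$
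for all solutions. We also bound the solutions of the corresponding exponential
equation, with the optimal power of $h$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $A=\Zz[z_1\kdots z_r]$, with $r\ge1$, be an integral domain of
characteristic $0$, and fix non-zero $a,b,c\in A$. This paper is about the size
of the solutions of the unit equation
\begin{equation}\label{1.1}
a\ve+b\eta=c\quad\text{in }\ve,\eta\in A^*.
\end{equation}

After work of Siegel, Mahler and Parry on number fields, Lang
\cite[1960]{Lang} showed that \eqref{1.1} always has finitely many solutions.
The first general effective results are due to Gy\H{o}ry. He treated rings of
$S$-integers by Baker's method \cite[1979]{Gy79}, and later a class of domains
with transcendental elements by means of specializations \cite[1983]{Gy83}.
Arbitrary domains $A$ were dealt with by Evertse and Gy\H{o}ry
\cite[2011]{EG}. Their method has since been applied to many other equations;
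see for instance \cite[2014]{BEG} and the monograph \cite[2022]{EGbook}.

We keep their notation. Let $K$ be the quotient field of $A$ and $q$ its
transcendence degree. Put $\zv=(z_1\kdots z_r)$, and let
$I=(f_1\kdots f_m)$ be the ideal of all $f\in\Zz[X_1\kdots X_r]$ with
$f(\zv)=0$. A \emph{representative} for $\alpha\in A$ is a polynomial
$f\in\Zz[X_1\kdots X_r]$ with $f(\zv)=\alpha$. Its \emph{size} is
$\max(1,\deg f,h(f))$, where $h(f)$ is the logarithm of the largest absolute
value of a coefficient. Throughout, $\widetilde a,\widetilde b,\widetilde c$
are representatives for $a,b,c$, and
\begin{equation}\label{1.2}
f_1\kdots f_m,\widetilde a,\widetilde b,\widetilde c
\ \text{ have degree}\le d\text{ and logarithmic height}\le h,
\quad d\ge1,\ h\ge1.
\end{equation}
For a solution of \eqref{1.1}, let $s(\ve,\eta)$ be the least $s$ such that
each of $\ve,\ve^{-1},\eta,\eta^{-1}$ has a representative of size at most $s$.
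Theorem 1.1 of \cite{EG} says that
\begin{equation}\label{1.3}
s(\ve,\eta)\le\exp\big((2d)^{c_0^r}(h+1)\big),
\end{equation}
and we know of no better bound for general $A$. Here and below,
$c_0,c_1,\ldots$ are effectively computable absolute constants. Our main result
removes the exponential from \eqref{1.3}, at the cost of a term independent of
$h$.

\begin{theorem}\label{t1}
There is a computable function $C(r,d)$ such that every solution of \eqref{1.1}
satisfies
\[
s(\ve,\eta)\le(2d)^{c_13^qr}\,h+C(r,d).
\]
\end{theorem}

The proof uses the effective form of Vojta's inequality that came out of
OpenAI's proof of the $abc$ conjecture \cite[2026]{OAI}. We take this very
recent result as a black box, in the form stated by Prunescu and Negulescu
\cite[2026]{PN}; see Proposition \ref{vojta}. Some strong input is unavoidable,
since for $A=\Zz[1/N]$ Theorem \ref{t1} gives
$\log w\ll(\log\operatorname{rad}(uvw))^2$ for coprime positive integers
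$u+v=w$. On the other hand, inserting the $abc$ theorem into the method of
\cite{EG} does not give Theorem \ref{t1}. Lemmas 3.7 and 5.7 of that paper
raise $h$ to a power of order $r$, and the coefficient is doubly exponential in
$r$ whatever the value of $q$.

The next theorem does not depend on Vojta's inequality. For $\xi\in K$, let
$h^*(\xi)$ be the absolute logarithmic Weil height of $\xi$ if $\xi$ is
algebraic over $\Qq$, and put $h^*(\xi)=0$ otherwise.

\begin{theorem}\label{t2}
Let $(\ve,\eta)$ be a solution of \eqref{1.1} and put $\xi=a\ve/c$.

{\rm(i)} We have $s(\ve,\eta)\le(2d)^{c_23^qr}\big(h+h^*(\xi)\big)$. In
particular, if $\xi$ is transcendental then
$s(\ve,\eta)\le(2d)^{c_23^qr}h$.

{\rm(ii)} In all cases, $s(\ve,\eta)\le\exp\big((2d)^{c_3r}h\big)$.
\end{theorem}

Part (i) needs no Diophantine approximation at all. Part (ii) uses Baker's
method, and lowers the exponent $c_0^r$ in \eqref{1.3} to $c_3r$.

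For fixed $q$, the term $(2d)^{O(r)}h$ in Theorems \ref{t1} and \ref{t2}(i) has
the correct order in each of $r$, $d$ and $h$, up to the constant in the
exponent.

\begin{theorem}\label{t3}
Let $q\ge0$, $r\ge q+2$, $d\ge3$ and $h\ge1$. There are $A,a,b,c$ with these
parameters and a solution of \eqref{1.1} such that
$s(\ve,\eta)\ge\frac12d^{\,r-q-1}h$. If $q\ge1$, then $a\ve/c$ can be taken
transcendental.
\end{theorem}

Two questions are not settled here. We do not know the true dependence of the
exponent on $q$. Nor can we remove $C(r,d)$ when $a\ve/c$ is algebraic; for
this one would need an $abc$ inequality that is uniform in the degree.

Now let $\gamma_1\kdots\gamma_k\in K^*$ be multiplicatively independent, and
consider
\begin{equation}\label{1.4}
a\gamma_1^{v_1}\cdots\gamma_k^{v_k}+b\gamma_1^{w_1}\cdots\gamma_k^{w_k}=c
\quad\text{in }v_1\kdots v_k,w_1\kdots w_k\in\Zz.
\end{equation}
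Suppose that $\gamma_i=g_{i1}(\zv)/g_{i2}(\zv)$, where the integer polynomials
$g_{ij}$ also satisfy the bounds in \eqref{1.2}. Theorem 1.3 of \cite{EG}
bounds the unknowns by $\exp\big((2d)^{\exp O(r+k)}h\big)$.

\begin{theorem}\label{t4}
There is a computable function $C(r,k,d)$ such that every solution of
\eqref{1.4} satisfies
\[
\max_i\max(|v_i|,|w_i|)\le
\min\Big\{\exp\big((2d)^{c_4(r+k)}h\big),\ C(r,k,d)\,h^k\Big\}.
\]
The exponent $k$ of $h$ cannot be lowered. Only the second bound depends on
Vojta's inequality.
\end{theorem}

We outline the proofs. As in \cite{EG}, we bound a degree and the heights of
specializations, and then return to $A$. Each step is done differently. If
$\xi$ is transcendental, we recover it from the logarithmic derivatives of
$\xi$ and $1-\xi$, as Stothers \cite[1981]{Sto} and Mason \cite[1984]{Mas} did
for function fields. We estimate these derivatives at every absolute value, on
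a disc where $\xi$ omits $0$ and $1$. This gives the degree and the heights at
once. If $\xi$ is algebraic, one specialization of small height suffices. To
return to $A$ we follow the local-global scheme of Aschenbrenner
\cite[2004]{Asc}, but we work over a Noether normalization, so that only $q+1$
variables enter the doubly exponential bounds. (For dimension-dependent bounds
over fields, see Mayr and Ritscher \cite[2013]{MR}.) A final rounding argument
makes the height of the representative linear in $h$.

\section{Effective linear algebra over graded rings}\label{s2}

The constants implied by $O(\cdot)$ are absolute and effectively computable. We
put
\[
E:=(2d)^r.
\]
For $\pv\in\OQq^r$, $h(\pv)$ is the absolute logarithmic height of
$(1:p_1:\cdots:p_r)$. Standard height inequalities, as in \cite{BG}, are used
without comment. Let $V\subset\OQq^r$ be the zero set of $I$. It has dimension
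$q$, and by B\'ezout's theorem its degree $D$ is at most $d^r\le E$.

In this section and the next, $\cO$ denotes either $\Qq$ or one of the rings
$\cO_p$ obtained by localizing the polynomial ring $\Zz[\tau]$ at the prime
ideal $(p)$, where $p$ is a prime number. Thus $\cO_p$ is a discrete valuation
ring with uniformizer $p$. In all cases $\cO$ is flat over $\Zz$ and its
residue field $\kv$ is infinite.

Call a matrix $(U_{ij})$ of polynomials \emph{graded} if there are integers
$a_i,b_j$ such that each $U_{ij}$ is zero or homogeneous of degree $b_j-a_i$.
The next lemma is proved by the induction of Hermann \cite[1926]{Her}, with the
choice of minor used in \cite{Asc}.

\begin{lemma}\label{hermann}
Let $U$ be a graded $l\times n$ matrix over $\cO[Y_1\kdots Y_N]$ with entries
of degree at most $\delta$, where $l,\delta\ge1$. Then the solutions of
$U\mathbf x=\mathbf 0$ are generated by vectors with entries of degree at most
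$(2l\delta)^{2^N}$.
\end{lemma}

\begin{proof}
Put $u=2l\delta$. We prove the bound $u^{2^N}-u$ by induction on $N$, the case
$N=0$ being trivial. We may assume that $U\ne0$ and, after deleting rows, that
$U$ has rank $l$. Choose $\gamma\in\cO$ dividing all $l\times l$ minors, such
that one of them, say that of the first $l$ columns, equals $\gamma\Delta$ with
$\Delta$ non-zero over $\kv$. The polynomial $\Delta$ is homogeneous, of degree
$e\le l\delta$. As $\kv$ is infinite, after a linear change of variables over
$\cO$ and a change of $\gamma$ by a unit, $\Delta$ is monic of degree $e$ in
$Y_N$. By Cramer's rule the system is equivalent to
\[
\Delta x_i=\sum_{j>l}C_{ij}x_j\qquad(i=1\kdots l),
\]
with $C_{ij}\in\cO[Y_1\kdots Y_N]$ of degree at most $l\delta$. For each $j>l$
it has the solution with $x_j=\Delta$, $x_i=C_{ij}$ for $i\le l$, and all other
coordinates $0$. Modulo these solutions, any solution reduces to one with
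$\deg_{Y_N}x_j<e$ for all $j>l$, and then $\deg_{Y_N}x_i<l\delta$ for all $i$.
For such vectors, comparing the coefficients of the powers of $Y_N$ turns
$U\mathbf x=\mathbf 0$ into a graded system over $\cO[Y_1\kdots Y_{N-1}]$ with
at most $2l^2\delta$ rows and entries of degree at most $\delta$. This replaces
$u$ by at most $u^2$. So we obtain the bound
$u^{2^N}-u^2+u/2\le u^{2^N}-u$.
\end{proof}

\begin{proposition}\label{null}
Let $g_1\kdots g_n\in\kv[X_1\kdots X_r]$ have no common zero over the algebraic
closure of $\kv$, and let $\deg g_i\le d_i$ with $d_1\ge\cdots\ge d_n\ge1$.
Then $1=\sum u_ig_i$ with $u_i\in\kv[X_1\kdots X_r]$ of degree at most
$2d_1\cdots d_{\min(r,n)}$.
\end{proposition}

\begin{proof}
See Sombra \cite[Theorem 1]{Som}.
\end{proof}

Let $A_n$ be the group of elements of $A$ having a representative of degree at
most $n$. It is free of finite rank. With a new variable $Z_0$, put
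$Z_i=z_iZ_0$ and
\[
\cA:=\bigoplus_{n\ge0}A_nZ_0^n=\Zz[Z_0\kdots Z_r],\qquad
\cA_{\cO}:=\cA\otimes\cO .
\]
Then $\cA_\cO$ is a graded domain, and $\cA_\Qq$ is the homogeneous coordinate
ring of the projective closure of $V$. The ring $\cA\otimes\kv$ has the same
Hilbert function as $\cA_\Qq$. So it has dimension $q+1$, and
$A\otimes\kv$ has dimension at most $q$ (or is zero). Choose linear forms
$\ell_0\kdots\ell_q\in\cA_\cO$ that reduce to a system of parameters of
$\cA\otimes\kv$. By Nakayama's lemma, applied in each degree, $\cA_\cO$ is
finite over
\[
R:=\cO[\ell_0\kdots\ell_q].
\]
The Hilbert polynomial shows that $R$ is a polynomial ring and that the
extension of quotient fields has degree $D$. This extension has a basis
$\omega_1\kdots\omega_D$ consisting of monomials in $Z_0\kdots Z_r$ of degree
less than $D$, because the span of the monomials of degree at most $j$ grows
with $j$ until it is the whole field. Let $\Tr$ be the trace of the extension.
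Since $R$ is integrally closed, the characteristic polynomial of a homogeneous
element of $\cA_\cO$ has homogeneous coefficients in $R$. The map
\begin{equation}\label{2.1}
\cA_\cO\to R^D,\qquad
\alpha\mapsto\big(\Tr(\omega_1\alpha)\kdots\Tr(\omega_D\alpha)\big)
\end{equation}
is $R$-linear and injective. Looking at the elements of degree $n$, we get
\begin{equation}\label{2.2}
\operatorname{rank}A_n\le D(n+D)^q.
\end{equation}

\begin{lemma}\label{kernel}
Let $\delta\ge1$ and $P,Q\in A_\delta$. The kernel of the map
\[
\cO[X_0\kdots X_r]^2\to\cA_\cO,\qquad
(u,v)\mapsto\big(u(Z_0\kdots Z_r)P-v(Z_0\kdots Z_r)Q\big)Z_0^\delta
\]
is generated by pairs of forms of equal degree at most $\beta$, where
$\beta=(E\delta)^{O(2^q)}$ is independent of $\cO$.
\end{lemma}

\begin{proof}
Lift $\ell_0\kdots\ell_q$ to linear forms $L_0\kdots L_q$ in $X_0\kdots X_r$.
The characteristic polynomial of $Z_i$ gives a form $\chi_i$ of degree $D$ that
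vanishes at $(Z_0\kdots Z_r)$, and that is a monic polynomial of degree $D$ in
$X_i$ with coefficients in $\cO[L_0\kdots L_q]$. Modulo $\chi_0\kdots\chi_r$,
every polynomial is an $\cO[L_0\kdots L_q]$-linear combination of the monomials
$X^\ev$ with all exponents less than $D$. Hence the kernel is generated by the
pairs $(\chi_i,0)$, $(0,\chi_i)$, and the pairs that come from $R$-linear
relations between the elements $Z^\ev PZ_0^\delta$ and $Z^\ev QZ_0^\delta$. By
\eqref{2.1}, these relations are the solutions of a graded system over $R$ with
$D$ rows and entries of degree at most $\delta+(r+2)D$. Apply Lemma
\ref{hermann} with $N=q+1$ and take homogeneous components.
\end{proof}

\begin{lemma}\label{fraction}
There is a non-zero $\Delta\in A_{2D^2}\otimes\Qq$ with the following property.
Let $\gamma\in K$ and $n\in\Zz_{\ge0}$, and suppose that
$|\gamma|\le\max(1,|z_1|\kdots|z_r|)^n$ for every non-archimedean absolute
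value of $K$ that is trivial on $\Qq$. Then
$\Delta\gamma\in A_{n+2D^2}\otimes\Qq$.
\end{lemma}

\begin{proof}
Take $\cO=\Qq$. By hypothesis, $\gamma Z_0^n$ lies in every discrete valuation
ring of $K(Z_0)$ containing $\cA_\Qq$. So it is integral over $\cA_\Qq$, hence
over $R$, and $\Tr(\omega_i\gamma Z_0^n)\in R$ for all $i$. The determinant
$\det(\Tr(\omega_i\omega_j))$ has the form $\Delta Z_0^e$ with $e\le2D^2$ and
$0\ne\Delta\in A_e\otimes\Qq$. By Cramer's rule,
$\Delta\gamma Z_0^{n+e}\in\sum_jR\omega_j\subset\cA_\Qq$.
\end{proof}

\section{A reduction}\label{s3}

A point $\pv\in V$ defines a specialization $A\to\OQq$,
$\alpha\mapsto\alpha(\pv)$. We call a subset of $V$ \emph{dense} if no non-zero
element of $A$ vanishes on it. For $\delta,H\ge1$, we say that $\alpha\in A$ is
\emph{of type $(\delta,H)$} if
\begin{equation}\label{3.1}
Q\alpha=P\quad\text{for some }P,Q\in A_\delta,\ Q\ne0,
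\end{equation}
and
\begin{equation}\label{3.2}
h(\pv)\le H,\quad h(\alpha(\pv))\le H\quad
\text{for all $\pv$ in some dense set }\cP\subset V.
\end{equation}

\begin{proposition}\label{division}
Let $\alpha\in A$ be of type $(\delta,H)$.

{\rm(i)} We have $N\alpha=g(\zv)$ for a positive integer $N$ and an integer
polynomial $g$ with $\deg g\le(E\delta)^{O(3^q)}$ and
$\log N,\,h(g)\le(E\delta)^{O(3^q)}H$.

{\rm(ii)} The element $\alpha$ has a representative of size at most
$(E\delta)^{O(3^q)}H$.
\end{proposition}

\begin{proof}
Let $\beta\ge d$ be an integer as in Lemma \ref{kernel}, and put
$n_0=2\beta^{q+1}d^r+\beta$.

\emph{Step 1: local denominators.} We show that
\begin{equation}\label{3.3}
\alpha\in A_{n_0}\otimes\Qq,
\end{equation}
and that for each prime $p$ there is a $w'$ with
\begin{equation}\label{3.4}
w'\in A_{n_0}\otimes\cO_p,\qquad(1-pw')\alpha\in A_{n_0}\otimes\cO_p.
\end{equation}
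Let $(u_i,v_i)$ be the generators from Lemma \ref{kernel}, and put
$w_i=u_i(1,\zv)$. By \eqref{3.1}, $w_i\alpha=v_i(1,\zv)$. Thus $w_i$ and
$w_i\alpha$ lie in $A_\beta\otimes\cO$. Homogenizing any representative for
$\alpha$ gives a pair $(X_0^n,v)$ in the kernel. So the $w_i$ generate the unit
ideal of $A\otimes\cO$. Since $\dim A\otimes\kv\le q$ and $\kv$ is infinite,
there are $q+1$ $\cO$-linear combinations of the $w_i$ that generate the unit
ideal of $A\otimes\kv$. Apply Proposition \ref{null} to their representatives
together with $f_1\kdots f_m$, and lift the resulting identity to $\cO$. This
gives an element $w$ with $w,w\alpha\in A_{n_0}\otimes\cO$. If $\cO=\Qq$ then
$w=1$, and if $\cO=\cO_p$ then $w=1-pw'$ with $w'\in A_{n_0}\otimes\cO_p$.

\emph{Step 2: heights over $\Qq$.} Let $\mu_1\kdots\mu_M$ be monomials in $\zv$
that form a basis of $A_{n_0}\otimes\Qq$, chosen so that for each $n\le n_0$
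those of degree at most $n$ span $A_n\otimes\Qq$. By \eqref{2.2} and
$(q+1)^22^q=O(3^q)$, both $n_0$ and $M$ are at most $(E\delta)^{O(3^q)}$.

We may assume that $\cP$ is stable under Galois conjugation. Then the span of
the vectors $(\mu_1(\pv)\kdots\mu_M(\pv))$, $\pv\in\cP$, is defined over $\Qq$,
and by density it is all of $\OQq^M$. Fix $M$ points of $\cP$ whose vectors are
linearly independent. Let $\gamma$ be either $\alpha$ or a monomial in $\zv$ of
degree at most $n_0$, and write $\gamma=\sum x_j\mu_j$ with $x_j\in\Qq$. Up to
signs, $(1:x_1:\cdots:x_M)$ is given by the maximal minors of the matrix with
the $M$ rows $(\gamma(\pv),\mu_1(\pv)\kdots\mu_M(\pv))$. Each row has height at
most $(n_0+1)H$. Hence
\[
h(1:x_1:\cdots:x_M)\le H_1:=M(n_0+1)H+M\log M .
\]
So $N_\gamma\gamma=g_\gamma(\zv)$, where $N_\gamma$ is a positive integer,
$g_\gamma$ is an integer combination of the basis monomials, and
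$\log N_\gamma,\,h(g_\gamma)\le H_1$. If $\gamma$ is a monomial, then
$\deg g_\gamma$ is at most its degree. The case $\gamma=\alpha$ proves (i).

\emph{Step 3: the degree over $\Zz$.} Put $N=N_\alpha$ and
$n_1=\lceil2H_1+1\rceil n_0$. Let $p^j$, with $j\ge1$, be the exact power of a
prime $p$ dividing $N$. Then $j\le2H_1$ and
$p^j\alpha\in A_{n_0}\otimes\cO_p$. By \eqref{3.4},
\[
\alpha=\big(1+pw'+\cdots+(pw')^{j-1}\big)(1-pw')\alpha+(w')^jp^j\alpha
\in A_{n_1}\otimes\cO_p .
\]
Thus the class of $\alpha$ in $A/A_{n_1}$ is killed by $N$, and it vanishes
after tensoring with $\cO_p$ for each $p\mid N$. Since $\cO_p$ is faithfully
flat over $\Zz_{(p)}$, this class is zero. So $\alpha$ has a representative $f$
of degree at most $n_1$.

\emph{Step 4: rounding.} Let $W$ be the space of rational polynomials of degree
at most $n_1$ that vanish at $\zv$. By Lemma \ref{kernel} with $(P,Q)=(1,0)$
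and $\cO=\Qq$, this space is spanned by products $X^\ev F$ of degree at most
$n_1$, where $F(\zv)=0$ and $\deg F\le n_0$. Each such $F$ is a linear
combination of the polynomials $N_\gamma X^{\ev'}-g_\gamma$, where $X^{\ev'}$
runs through the monomials of $F$ and $\gamma=\zv^{\ev'}$. These polynomials
lie in $I$ and have degree at most $\deg F$. Hence $W$ has a basis
$b_1\kdots b_l\in I$ with $h(b_i)\le H_1$, and $l\le(n_1+1)^r$. Write
$f-g_\alpha/N=\sum y_ib_i$ with $y_i\in\Qq$. Then
\[
f-\sum_i\lfloor y_i\rfloor b_i
=\frac{g_\alpha}{N}+\sum_i\big(y_i-\lfloor y_i\rfloor\big)b_i .
\]
The left-hand side is a representative for $\alpha$ of degree at most $n_1$.
The right-hand side has height at most $H_1+\log(1+(n_1+1)^r)$. This proves
(ii).
\end{proof}

From now on, $(\ve,\eta)$ is a solution of \eqref{1.1} and $\xi=a\ve/c$, so
that
\begin{equation}\label{3.5}
\ve=c\,\xi/a,\qquad\eta=c(1-\xi)/b.
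\end{equation}

\begin{proposition}\label{type}
Each of $\ve,\ve^{-1},\eta,\eta^{-1}$ is of type $(\delta,H)$ with
\[
\delta=E^{O(1)},\qquad H=E^{O(1)}\big(h+h^*(\xi)\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t2}(i)]
Combine Proposition \ref{type} with Proposition \ref{division}(ii).
\end{proof}

For Proposition \ref{type}, we verify \eqref{3.1} in Section \ref{s4} and
\eqref{3.2} in Section \ref{s5}.

\section{Bounding the degree}\label{s4}

Put $t=r-q$. The localization of $\Qq[X_1\kdots X_r]$ at the prime ideal
generated by $I$ is a regular local ring of dimension $t$ with residue field
$K$. Since the characteristic is $0$, the matrix
$(\partial f_i/\partial X_j)(\zv)$ has rank $t$. After renumbering the $f_i$
and the variables, the Jacobian determinant $J$ of
\[
\Fv:=(X_1\kdots X_q,f_1\kdots f_t)
\]
satisfies $J(\zv)\ne0$. Then $f_1\kdots f_t$ is a regular system of parameters
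of the local ring, and $z_1\kdots z_q$ is a transcendence basis of $K$. Put
\[
G:=J\,\widetilde a\,\widetilde b\,\widetilde c,\qquad
B:=A[G(\zv)^{-1}],\qquad\kappa:=(r+3)d .
\]
We have $\deg G\le\kappa$, $h(G)\le E^{O(1)}h$ and $\xi,1-\xi\in B^*$. The
derivations $\partial/\partial z_1\kdots\partial/\partial z_q$ of $K$ map $B$
into itself.

Suppose that $\xi$ is transcendental. Then one of these derivations, say
$\partial=\partial/\partial z_1$, does not kill $\xi$. Define non-zero elements
of $B$ by
\[
\lambda:=G(\zv)^2\,\frac{\partial\xi}{\xi},\qquad
\mu:=G(\zv)^2\,\frac{\partial(1-\xi)}{1-\xi}.
\]
They satisfy $\lambda\xi+\mu(1-\xi)=0$, whence
\begin{equation}\label{4.1}
\xi=\frac{\mu}{\mu-\lambda},\qquad1-\xi=\frac{-\lambda}{\mu-\lambda}.
\end{equation}
To estimate $\lambda$ and $\mu$ we use Landau's theorem in the following form.

\begin{proposition}\label{landau}
If $u$ is holomorphic on the open unit disc and omits $0$ and $1$, then
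$|u'(0)|\le2|u(0)|\big(\big|\log|u(0)|\big|+5\big)$.
\end{proposition}

\begin{proof}
See Hempel \cite{Hem}, where the best constant $4.37\ldots$ is found in place
of $5$.
\end{proof}

\begin{lemma}\label{disc}
Assume that $\xi$ is transcendental. Let $\Omega$ be $\Cc$ or a complete
non-archimedean field of characteristic $0$, and let $\varphi:B\to\Omega$ be a
ring homomorphism. Put $\pv=\varphi(\zv)$, $x=\varphi(\xi)$ and
$\|\pv\|=\max(1,|p_1|\kdots|p_r|)$. Then
$\max(|\varphi(\lambda)|,|\varphi(\mu)|)$ is at most
\[
\begin{cases}
\|\pv\|^{6\kappa}&\text{if $\Omega$ is non-archimedean,}\\[2pt]
\exp(E^{O(1)}h)\,\|\pv\|^{6\kappa}
\big(5+\big|\log|x|\big|+\big|\log|1-x|\big|\big)&\text{if }\Omega=\Cc.
\end{cases}
\]
\end{lemma}

\begin{proof}
We first find a disc on which the Taylor series of all elements of $B$
converge. The norm of a polynomial over $\Omega$ will be the sum of the
absolute values of its coefficients if $\Omega=\Cc$, and their maximum
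otherwise. Write
\[
\Fv(\pv+\mathbf Y)=\Fv(\pv)+L\mathbf Y+\Psi(\mathbf Y),
\]
where $L$ is the Jacobian matrix at $\pv$ and all terms of $\Psi$ have degree
at least $2$. Let $M=\|\pv\|^\kappa$ in the non-archimedean case and
$M=\exp(E^{O(1)}h)\|\pv\|^\kappa$ in the complex case. With a suitable implied
constant, $M$ bounds each of the following:
\begin{itemize}
\item the norm of $G(\pv+\mathbf Y)$, and
$|(\widetilde a\widetilde b\widetilde c)(\pv)|$;
\item the operator norm of the adjugate of $L$, for the maximum norm on
$\Omega^r$;
\item the norms of the components of $\Psi$, multiplied by $d$ if $\Omega=\Cc$.
\end{itemize}
Let $\theta=\frac12$ if $\Omega=\Cc$, and let $0<\theta<1$ be arbitrary
otherwise. Put
\[
\sigma=\theta\,|G(\pv)|/M^3<1,\qquad\rho=\sigma^2.
\]
Then $L^{-1}$ has operator norm at most $M^2/|G(\pv)|=\theta/(M\sigma)$.

Let $\cB\subset\Omega[[T]]$ be the Banach algebra of series $\sum x_nT^n$ with
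finite norm $\sum|x_n|\rho^n$ if $\Omega=\Cc$, and of series with
$|x_n|\rho^n\to0$, normed by $\max|x_n|\rho^n$, otherwise. Consider the
complete metric space of those $\yv\in\cB^r$ whose components have constant
term $0$ and norm at most $\sigma$. On this space, $\Psi$ is bounded by
$M\sigma^2$ and has Lipschitz constant at most $M\sigma$. Also $T$ has norm
$\sigma^2$. Hence, with $\ev_1$ the first unit vector,
\[
\yv\mapsto L^{-1}\big(T\ev_1-\Psi(\yv)\big)
\]
maps the space into itself, with Lipschitz constant at most $\theta$. Its fixed
point $\yv$ satisfies
\begin{equation}\label{4.2}
\Fv(\pv+\yv)=\Fv(\pv)+T\ev_1 .
\end{equation}

Now consider the ring homomorphism
\[
\Phi:B\to\Omega[[T]],\qquad
\Phi(\alpha)=\sum_{n\ge0}\varphi(\partial^n\alpha)\frac{T^n}{n!}.
\]
The vector $\Phi(\zv)-\pv$ also satisfies \eqref{4.2}. As $L$ is invertible,
\eqref{4.2} has only one formal solution without constant term. So
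$\Phi(\zv)=\pv+\yv\in\cB^r$. Further, $G(\pv+\yv)-G(\pv)$ has norm at most
$M\sigma<|G(\pv)|$, so $G(\pv+\yv)$ is invertible in $\cB$. Therefore
$\Phi(B)\subset\cB$, and $\Phi(\xi)$, $\Phi(1-\xi)$ are units of $\cB$. Let $u$
be either of them. We have to estimate $|G(\pv)^2u'(0)/u(0)|$, and we note that
$|G(\pv)|^2/\rho=M^6/\theta^2$.

In the non-archimedean case the norm of $\cB$ is multiplicative. Since
$\|u\|\ge|u(0)|$ and $\|u^{-1}\|\ge|u(0)|^{-1}$, it follows that
$\|u\|=|u(0)|$. Hence $\rho|u'(0)|\le|u(0)|$, and we let $\theta$ tend to $1$.
In the complex case $u$ is holomorphic and omits $0$ and $1$ on $|T|<\rho$, and
we apply Proposition \ref{landau} to $u(\rho T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{type}, condition \eqref{3.1}]
If $\xi$ is transcendental, apply Lemma \ref{disc} to the inclusions of $B$ in
the completions of $K$. It shows that $\lambda$ and $\mu$ satisfy the
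hypothesis of Lemma \ref{fraction} with $n=6\kappa$. By \eqref{4.1}, both $\xi$
and $1-\xi$ are quotients of elements of $A_{6\kappa+2D^2}$. If $\xi$ is
algebraic, the same follows from Lemma \ref{fraction} with $\gamma=\xi$ and
$n=0$. By \eqref{3.5}, we can take $\delta=6\kappa+2D^2+d$ for all four
elements.
\end{proof}

\section{Specializations}\label{s5}

We keep the notation of Section \ref{s4}. To construct points of $V$ of small
height, we use an arithmetic version of Perron's counting argument for
algebraic dependence.

\begin{lemma}\label{perron}
Let $g$ be one of $X_1\kdots X_r,G$. There is a non-zero polynomial
$\Pi_g\in\Zz[Y_1\kdots Y_q,Y]$ such that
\[
\Pi_g(z_1\kdots z_q,g(\zv))=0,\qquad
\deg\Pi_g\le E^{O(1)},\qquad h(\Pi_g)\le E^{O(1)}h.
\]
\end{lemma}

\begin{proof}
Put $n=2E$ and $n'=(r+3)n$. We look for a non-zero
$\Pi\in\Zz[Y_1\kdots Y_r,Y]$, of degree at most $n'$ in $Y_1\kdots Y_r$ and at
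most $n$ in $Y$, such that $\Pi(\Fv,g)=0$ identically. The polynomial
$\Pi(\Fv,g)$ has degree at most $2dn'$. So we have $(n+1)\binom{n'+r}{r}$
unknowns, and at most $\binom{2dn'+r}{r}\le E\binom{n'+r}{r}$ linear equations.
Their coefficients are integers of absolute value at most $\exp(E^{O(1)}h)$.
There are more than twice as many unknowns as equations, so Siegel's lemma
gives a solution with $h(\Pi)\le E^{O(1)}h$.

Write
$\Pi=\sum_\ev\Pi_\ev(Y_1\kdots Y_q,Y)\,Y_{q+1}^{e_1}\cdots Y_r^{e_t}$, and
choose $\ev$ with $\Pi_\ev\ne0$ and $e_1+\cdots+e_t$ minimal. The associated
graded ring of the regular local ring from Section \ref{s4} is the polynomial
ring over $K$ in the classes of $f_1\kdots f_t$. Hence $\Pi(\Fv,g)=0$ forces
$\Pi_\ev(z_1\kdots z_q,g(\zv))=0$. Take $\Pi_g=\Pi_\ev$.
\end{proof}

Regard the $\Pi_g$ as polynomials in $Y$. They have positive degree, because
$z_1\kdots z_q$ are algebraically independent. Since $G(\zv)\ne0$, we may
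assume that $\Pi_G$ has a non-zero constant coefficient. Let
$W\in\Zz[Y_1\kdots Y_q]$ be the product of this coefficient and the leading
coefficients of $\Pi_{X_1}\kdots\Pi_{X_r}$. Then
\begin{equation}\label{5.1}
\deg W\le E^{O(1)},\qquad h(W)\le E^{O(1)}h.
\end{equation}
Put $w=W(z_1\kdots z_q)$. The ring $B[w^{-1}]$ is integral over
$\Zz[z_1\kdots z_q,w^{-1}]$. So for every $\uv\in\OQq^q$ with $W(\uv)\ne0$,
the substitution $z_i\mapsto u_i$ $(i\le q)$ extends to a homomorphism
$B[w^{-1}]\to\OQq$. We call the image $\pv\in V$ of $\zv$ a \emph{point above}
$\uv$. It satisfies $G(\pv)\ne0$, and $p_i$ is a zero of the non-zero
polynomial $\Pi_{X_i}(\uv,Y)$. Therefore
\begin{equation}\label{5.2}
h(\pv)\le E^{O(1)}\big(h+h(\uv)\big).
\end{equation}
All this includes the case $q=0$, where $\uv$ is the empty tuple and
$h(\uv)=0$.

Let $\cP_0$ be the set of points above tuples $\uv$ of roots of unity with
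$W(\uv)\ne0$. By integrality, every non-zero element of $B$ divides, in
$B[w^{-1}]$, a non-zero polynomial in $z_1\kdots z_q$. So it does not vanish on
all of $\cP_0$. Consequently $\cP_0$ is dense, and it remains dense if we
remove the zeros of a non-zero element of $B$.

\begin{lemma}\label{height}
Assume that $\xi$ is transcendental. Let $\pv\in V$ with $G(\pv)\ne0$ and
$\mu(\pv)\ne0$. Then
\[
h(\xi(\pv))\le12\kappa\,h(\pv)+E^{O(1)}h .
\]
\end{lemma}

\begin{proof}
Put $x=\xi(\pv)$, $L=\Qq(\pv)$ and $n=[L:\Qq]$. The relation
$\lambda\xi+\mu(1-\xi)=0$ gives $(x:1-x)=(\mu(\pv):-\lambda(\pv))$, so
$h(x)\le h(\lambda(\pv):\mu(\pv))+\log2$. Apply Lemma \ref{disc} at every place
of $L$ and sum. We get
\[
h(x)\le6\kappa\,h(\pv)+E^{O(1)}h+\frac1n\sum_{\iota:L\to\Cc}
\log\big(5+\big|\log|\iota x|\big|+\big|\log|1-\iota x|\big|\big).
\]
The mean of $\big|\log|\iota x|\big|$ is at most $2h(x)$, and likewise for
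$1-x$. By the concavity of the logarithm, the last term is therefore at most
$\log(7+4h(x))\le\frac12h(x)+2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{type}, condition \eqref{3.2}]
If $\xi$ is algebraic, take $\cP=\cP_0$. Then $\xi(\pv)$ is a conjugate of
$\xi$ for each $\pv\in\cP$. If $\xi$ is transcendental, take
$\cP=\{\pv\in\cP_0:\mu(\pv)\ne0\}$ and use Lemma \ref{height}. In both cases
$\cP$ is dense, and by \eqref{5.2} we have
\[
h(\pv),\ h(\xi(\pv))\le E^{O(1)}\big(h+h^*(\xi)\big)\qquad(\pv\in\cP).
\]
The numbers $a(\pv),b(\pv),c(\pv)$ are non-zero and have height at most
$E^{O(1)}h$. Now use \eqref{3.5}.
\end{proof}

\section{Completion of the proofs of Theorems \ref{t1} and \ref{t2}}\label{s6}

It remains to bound $h^*(\xi)$ when $\xi$ is algebraic. Let $L$ be a number
field with ring of integers $O_L$, and let $N$ be a positive integer. We call
$x\in L$ an \emph{$N$-solution in $L$} if
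\begin{itemize}
\item $x$ and $1-x$ are units of $O_L[1/N]$, and
\item $L=\Qq(\vartheta)$ for some $\vartheta\in O_L$ such that the discriminant
of $\vartheta$ and the norm of $\vartheta(1-\vartheta)$ divide $N$.
\end{itemize}
In particular, the discriminant $\Delta_L$ of $L$ then divides $N$.

\begin{lemma}\label{field}
If $\xi$ is algebraic, then a conjugate of $\xi$ is an $N$-solution in a field
$L$ with $[L:\Qq]\le d^r$ and $\log N\le E^{O(1)}h$.
\end{lemma}

\begin{proof}
Choose $\uv\in\{0\kdots\deg W\}^q$ with $W(\uv)\ne0$, and a point $\pv$ above
$\uv$. Put $L=\Qq(\pv)$, $n=[L:\Qq]$ and $x=\xi(\pv)$. The conjugates of $\pv$
are non-singular solutions of the system $\Fv=(\uv,\mathbf 0)$, so $n\le d^r$
by B\'ezout's theorem. The image of $B$ in $L$ is integral over
$\Zz[1/W(\uv)]$. Hence $x$ and $1-x$ are units of $O_L[1/W(\uv)]$.

If $n=1$, take $\vartheta=2$. Otherwise choose a primitive element
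$\sum k_ip_i$ of $L$ with integers $|k_i|\le n^2$, and let $\vartheta$ be its
product with the leading coefficient of its minimal polynomial over $\Zz$. By
\eqref{5.2}, $h(\vartheta)\le E^{O(1)}h$. Let $N$ be the absolute value of the
product of $W(\uv)$, the discriminant of $\vartheta$ and the norm of
$\vartheta(1-\vartheta)$. Then $\log N\le E^{O(1)}h$ by \eqref{5.1}.
\end{proof}

We write $\log^*y=\max(1,\log y)$.

\begin{proposition}\label{baker}
Let $L$ be a number field of degree $n$, and $S$ a finite set of places of $L$
containing the infinite ones. Let $R_S$ be the $S$-regulator, and $P$ the
largest norm of a prime ideal in $S$, with $P=2$ if there is none. If $x$ and
$1-x$ are $S$-units, then
\[
h(x)\le(2n|S|)^{O(|S|)}\,PR_S\big(1+\log^*R_S/\log P\big).
\]
Moreover,
$R_S\le|\Delta_L|^{1/2}(\log^*|\Delta_L|)^{n-1}
\prod_{\mathfrak p\in S}\log\mathrm{N}\mathfrak p$,
the product being over the prime ideals in $S$.
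\end{proposition}

\begin{proof}
See Gy\H{o}ry and Yu \cite[Theorem 1]{GY} and \cite[Section 6]{EG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(ii)]
Let $\xi$ be algebraic and take $L,N$ from Lemma \ref{field}. Let $S$ consist
of the infinite places of $L$ and the places dividing $N$. If $N$ has $\nu$
distinct prime factors, then $|S|\le n(1+\nu)$ and $\nu!\le N$. So
$|S|\log(2n|S|)=O(n^2\log^*N)$. Further, $|\Delta_L|\le N$ and
$\prod_{\mathfrak p\in S}\mathrm{N}\mathfrak p\le N^n$. Proposition \ref{baker}
now gives
\begin{equation}\label{6.1}
h^*(\xi)\le\exp O(n^2\log^*N)\le\exp\big(E^{O(1)}h\big).
\end{equation}
Insert this in part (i), and note that $3^q\log E\le E^3$.
\end{proof}

We turn to Vojta's inequality. For a divisor $\cD$ on a variety over $\Qq$, we
write $\lambda_{\cD,p}$ for its local heights and $h_\cD$ for their sum over
all places.

\begin{proposition}\label{vojta}
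Let $X$ be a smooth projective integral variety over $\Qq$, with canonical
divisor $K_X$, a reduced normal crossings divisor $\cD$ and a big divisor
$\mathcal I$, all given explicitly together with local heights. One can compute
a constant $C$ and a proper closed subset $Z\subset X$ such that, for every
finite set $S$ of primes and every $P\in X(\Qq)\setminus Z$,
\[
h_{K_X}(P)+h_\cD(P)\le\sum_{p\notin S}\min\big(\lambda_{\cD,p}(P),\log p\big)
+\sum_{p\in S}\log p+\tfrac14h_{\mathcal I}(P)+C .
\]
\end{proposition}

\begin{proof}
See \cite[Theorem 3.2]{PN}, where the result is stated with explicit $C$ and
$Z$.
\end{proof}

The next lemma is a weak $abc$ inequality for fields of bounded degree, and we
claim no novelty for it. We deduce it from the statement for rational points
above, by the familiar device of regarding a set of conjugate points as one
rational point.

\begin{lemma}\label{abc}
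There is a computable function $C'(n)$ such that every $N$-solution $x$ in a
number field of degree $n$ satisfies $h(x)\le\frac43\log N+C'(n)$.
\end{lemma}

\begin{proof}
Let $\cU$ be the affine scheme of finite type over $\Zz$ whose points over a
ring $\Lambda$ are the pairs $(F,x)$ of the following kind: $F\in\Lambda[T]$ is
monic of degree $n$ with invertible discriminant, $x\in\Lambda[T]/(F)$, and
$x,1-x,T,1-T$ are units of $\Lambda[T]/(F)$. For an $N$-solution $x$ we have
$O_L[1/N]=\Zz[1/N][\vartheta]$. So $x$ and the minimal polynomial of
$\vartheta$ give a point $P\in\cU(\Zz[1/N])$.

Ordering the zeros $\vartheta_1\kdots\vartheta_n$ of $F$ defines a finite
\'etale Galois cover $\widetilde\cU\to\cU$. The functions $\vartheta_i$ and
$x_i:=x(\vartheta_i)$ embed $\widetilde\cU_\Qq$ as an open subset of
$(\mathbb P^1\setminus\{0,1,\infty\})^{2n}$. At a point above $P$, each $x_i$
takes a value conjugate to $x$.

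Let $Y$ be an integral closed subvariety of $\cU_\Qq$. We show that
\begin{equation}\label{6.2}
h(x)\le\tfrac43\log N+O_Y(1)
\end{equation}
for all our points $P$ that lie in $Y$ and outside a proper closed subset
depending only on $Y$. Starting with $Y=\cU_\Qq$ and repeating with the
components of the excluded subsets, we then obtain the lemma after finitely
many steps.

We may assume that $e:=\dim Y>0$. Choose a projective resolution of
singularities $Y'\to Y$, and a smooth projective $X\supset Y'$ such that
$\cD=X\setminus Y'$ is a normal crossings divisor. Outside a proper closed
subset of $Y$, the point $P$ lifts uniquely to $Y'(\Qq)$. Let $\widetilde Y$ be
a connected component of $Y'\times_\cU\widetilde\cU$. It is a finite \'etale
Galois cover of $Y'$, with group $\Gamma$, say. If $x_1$ is algebraic over
$\Qq$ as a function on $\widetilde Y$, then $h(x)=O_Y(1)$. Otherwise choose,
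among the $x_i$ and $\vartheta_i$, a transcendence basis $u_1=x_1,u_2\kdots u_e$
of the function field of $\widetilde Y$. Since $u_j$ and $u_j-1$ are units on
$\widetilde Y$, the non-zero forms
\[
\frac{du_1}{u_1-\epsilon_1}\wedge\cdots\wedge\frac{du_e}{u_e-\epsilon_e}
\qquad(\epsilon_j\in\{0,1\})
\]
are logarithmic canonical forms on $\widetilde Y$. Their ratios generate
$\Qq(u_1\kdots u_e)$, so $\widetilde Y$ is of logarithmic general type. Under a
finite \'etale cover, the logarithmic Kodaira dimension is unchanged and the
invariant logarithmic pluricanonical forms descend
\cite[Chapter 11]{Iit}. In particular $K_X+\cD$ is big.

Let $\omega,\omega'$ be two of the above forms with
$\omega'/\omega=x_1/(x_1-1)$. The coefficients of
$\prod_{\gamma\in\Gamma}(\gamma\omega+T\gamma\omega')$ descend to sections of
$|\Gamma|(K_X+\cD)$. Outside a proper closed subset, their values at $P$ are
proportional to the coefficients of $\prod_\gamma(1+Ty_\gamma)$, where each
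$y_\gamma$ is conjugate to $x/(x-1)$. This coefficient vector has height
$|\Gamma|h(x)+O_Y(1)$. Hence
\begin{equation}\label{6.3}
h(x)\le h_{K_X+\cD}(P)+O_Y(1).
\end{equation}

The morphism $Y'\to\cU_\Qq$ is proper. So it extends to a proper morphism of
models over $\Zz[1/N_0]$, for some $N_0$ depending only on $Y$. Therefore,
after enlarging $N_0$, we have $\lambda_{\cD,p}(P)=0$ for $p\nmid NN_0$. Apply
Proposition \ref{vojta} with $\mathcal I=K_X+\cD$ and with $S$ the set of
primes dividing $NN_0$. Outside $Z$ this gives
$\frac34h_{K_X+\cD}(P)\le\log N+O_Y(1)$. Together with \eqref{6.3}, this proves
\eqref{6.2}.

All steps are effective. Resolution of singularities is algorithmic in
characteristic $0$. The sections used have been written down explicitly, and
the comparisons of heights and the integer $N_0$ come from Nullstellensatz
identities between explicit equations. Finally, $C$ and $Z$ in Proposition
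\ref{vojta} are computable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemmas \ref{field} and \ref{abc},
\begin{equation}\label{6.4}
h^*(\xi)\le E^{O(1)}h+\max_{n\le d^r}C'(n).
\end{equation}
Insert this in Theorem \ref{t2}(i).
\end{proof}

\section{Proofs of Theorems \ref{t3} and \ref{t4}}\label{s7}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $t=r-q$ and $j=\lfloor h/\log2\rfloor\ge h/2$. First let $q\ge1$. Define
$A$ by the $r$ generators $z_1\kdots z_q,y_1\kdots y_{t-1},w$ and the relations
\[
y_1=2^j,\qquad y_{i+1}=y_i^d\quad(1\le i\le t-2),\qquad2z_1(1-z_1)w=1 .
\]
Thus $A$ is the localization of the polynomial ring $\Zz[z_1\kdots z_q]$ at
$2z_1(1-z_1)$. Take $a=y_{t-1}^d=2^{jd^{t-1}}$ and $b=c=1$. Then \eqref{1.2}
holds, and $\ve=z_1/a$, $\eta=1-z_1$ is a solution with $a\ve/c$
transcendental. Let $v$ be the $2$-adic Gauss valuation on
$\Qq(z_1\kdots z_q)$. Every generator has $v\ge-1$, whereas
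$v(\ve)=-jd^{t-1}$. So every representative for $\ve$ has degree at least
$jd^{t-1}$.

For $q=0$, replace the last relation by $2w=1$, and take $c=2$, $\ve=1/a$,
$\eta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $A'$ be obtained from $A$ by inverting the $2k$ elements $g_{ij}(\zv)$.
This domain has $r+2k$ generators, and its ideal of relations is generated by
$f_1\kdots f_m$ and the polynomials $g_{ij}Y_{ij}-1$. A solution of \eqref{1.4}
gives the solution $\ve=\prod\gamma_i^{v_i}$, $\eta=\prod\gamma_i^{w_i}$ of
\eqref{1.1} over $A'$. By Propositions \ref{type} and \ref{division}(i), each
of $\ve,\eta$ is a quotient of two integer polynomials in the generators of
$A'$, of degree at most $d'$ and logarithmic height at most $h'$, where
\[
d'=(2d)^{\exp O(r+k)},\qquad h'=d'\big(h+h^*(\xi)\big).
\]
Corollary 7.3 of \cite{EG} states the following. Suppose that a domain has
$r'$ generators, that $\gamma_1\kdots\gamma_k$ are multiplicatively independent
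elements of its quotient field, and that $\gamma_0=\prod\gamma_i^{v_i}$. If the
relations, and numerators and denominators for $\gamma_0\kdots\gamma_k$, have
degree at most $d'$ and logarithmic height at most $h'$, then
$|v_i|\le(2d')^{\exp O(r'+k)}(h'+1)^k$. Hence
\[
\max_i\max(|v_i|,|w_i|)\le(2d)^{\exp O(r+k)}\big(h+h^*(\xi)\big)^k .
\]
The two bounds now follow from \eqref{6.1} and \eqref{6.4}, applied to $A'$.

To see that the exponent $k$ is optimal, take $A=\Zz$, with $r=1$ and
$f_1=X_1$. Let $p_1<\cdots<p_k$ be the first $k$ primes, let $h$ be large, and
put $j=\lfloor(h-1)/\log p_k\rfloor$. Take $\gamma_1=p_1$,
$\gamma_i=p_i/p_{i-1}^j$ for $2\le i\le k$, $a=b=1$ and $c=p_k^j+1$. Since
\[
p_k^j=\gamma_k^{\,j}\gamma_{k-1}^{\,j^2}\cdots\gamma_1^{\,j^k},
\]
equation \eqref{1.4} has a solution with $v_1=j^k\gg_kh^k$.
\end{proof}

\end{document}
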